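# An elementary proof that Volterra operators from reflexive spaces into $H^\infty$ map into the disc algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Contreras, Peláez, Pommerenke and Rättyä proved that an operator $T_gf(z)=\int_0^z fg'$ which is bounded from a reflexive admissible space $X\supset H^\infty$ into $H^\infty$ takes its values in the disc algebra. Their proof uses Bourgain's theorem that $H^\infty$ has the Dunford–Pettis property and a theorem of Lefèvre. We give a one-page proof using only the product rule, the intermediate value theorem and the Hahn–Banach theorem. It works under weaker hypotheses.

## 1. Introduction

Let $\mathcal H(\mathbb D)$ be the space of analytic functions on the unit disc, $H^\infty$ the space of bounded ones, and $A$ the disc algebra. For $f,g\in\mathcal H(\mathbb D)$ and $0<r<1$, put
$$T_gf(z)=\int_0^z f(\zeta)g'(\zeta)\,d\zeta,\qquad f_r(z)=f(rz).$$
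Since $f_r\to f$ locally uniformly,
$$\lim_{r\to1^-}T_g(f_r)(z)=T_gf(z)\qquad(z\in\mathbb D).\tag{1}$$

Following [CPPR], a Banach space $X\subset\mathcal H(\mathbb D)$ is *admissible* if:

- **(P1)** $A\subset X$;
- **(P2)** if $f\in X$, then $f_r\in X$ and $\sup_r\|f_r\|_X\lesssim\|f\|_X$;
- **(P3)** point evaluations are bounded on $X$.

Given numbers $\beta_n>0$ with $\beta_n^{1/n}\to1$, the $H(\beta)$-pairing and its reproducing kernel are
$$\langle f,h\rangle=\lim_{r\to1^-}\sum_{n\ge0}\hat f(n)\overline{\hat h(n)}\beta_nr^n,\qquad K_z(w)=\sum_{n\ge0}\frac{(w\bar z)^n}{\beta_n}.$$
We write $X^*\simeq Y$ if $y\mapsto\langle\cdot,y\rangle$ maps $Y$ onto $X^*$ and $\|\langle\cdot,y\rangle\|_{X^*}\asymp\|y\|_Y$. Define $G_{g,z}$ by
$$\overline{G_{g,z}(w)}=\int_0^z g'(\zeta)\overline{K_\zeta(w)}\,d\zeta\qquad(z\in\mathbb D,\ w\in\overline{\mathbb D}).$$

The main theorem of [CPPR] is the following.

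**Theorem A** ([CPPR, Theorem 1.1]). *Let $g\in\mathcal H(\mathbb D)$.*

*(i) Let $X,Y\subset\mathcal H(\mathbb D)$ be Banach spaces with $X^*\simeq Y$. Then $T_g:X\to H^\infty$ is bounded if and only if $\sup_{z\in\mathbb D}\|G_{g,z}\|_Y<\infty$. Moreover, $G_{g,z}=T_g^*K_z$.*

*(ii) If $X$ is reflexive and admissible and $H^\infty\subset X$, then $T_g:X\to H^\infty$ is bounded if and only if $T_g:X\to A$ is bounded.*

### Previous work

Part (i) is a short computation, which we reproduce in Section 3. The difficulty lies in (ii), specifically in proving that $g\in A$. Boundedness of $T_g$ on $H^\infty$ does not imply this [AJS, Proposition 2.12].

Anderson, Jovovic and Smith [AJS, Theorem 3.5] proved that $g\in A$ when $T_g$ is *compact* on $H^\infty$. They apply the identity $2T_uu=u^2-u(0)^2$ to $u(z)=g(z)-g(e^{i\delta}z)$.

In [CPPR, Theorem 1.4] this is extended to *weakly compact* $T_g$, and (ii) is deduced from that extension. The rotation argument needs norm convergence, so the proof has three stages.

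1. Bourgain's theorem that $H^\infty$ has the Dunford–Pettis property [B] gives $\|u^2\|_{H^1}\to0$ as $\delta\to0$.
2. Lefèvre's description of the weakly compact, weak-star continuous operators on $H^\infty$ [L] gives $\|u^3\|_\infty\to0$.
3. A characterization of $A$ by norm continuity of rotations, based on [RST] or on semigroup theory, gives $g\in A$.

Later work extends the framework [ELPSW] or restates the result [ABR, Theorem 3.9]. I know of no other proof of (ii) or of [CPPR, Theorem 1.4].

### What is new

We replace all three stages by one elementary inequality. For $f\in H^\infty$ let
$$\operatorname{osc}f=\lim_{\delta\to0^+}\ \sup\{|f(a)-f(b)|:a,b\in\mathbb D,\ |a-b|\le\delta\}.$$
We show that
$$(\operatorname{osc}g)^2\le16\,\|T_gg-T_gh\|_\infty\qquad\text{whenever }g\in H^\infty\text{ and }h'\in H^\infty.\tag{2}$$
The functions $T_gh$ in (2) form a linear subspace, whose weak and norm closures coincide. Weak approximation is therefore enough, and no Banach space theory specific to $H^\infty$ is needed. This gives the following result.

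**Theorem B.** *Let $X\subset\mathcal H(\mathbb D)$ be a normed space containing $H^\infty$, and let $T_g:X\to H^\infty$ be bounded. Then $g\in A$ and $T_g(X)\subset A$ in each of the following cases:*

*(a) $X$ satisfies (P2) and $T_g:X\to H^\infty$ is weakly compact;*

*(b) the polynomials are dense in $X$.*

Case (a) contains Theorem A(ii). With $X=H^\infty$ it also contains [CPPR, Theorem 1.4]. Condition (P3) is not used.

The idea of producing a square by testing $T_g$ on its own symbol comes from [AJS]. The passage from $g\in A$ to $T_g(X)\subset A$, by dilations and integration by parts, follows [AJS, Section 3] and [CPPR, Proposition 3.4]. The new ingredients are Lemma 1 and inequality (2), which make the same dilation argument prove $g\in A$ as well.

Sections 2 and 3 contain the whole proof of Theorem A. Section 4, which is not needed for it, gives short proofs of further results of [CPPR].

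## 2. Proof of Theorem B and of Theorem A(ii)

The functional $\operatorname{osc}$ is a seminorm on $H^\infty$, and $\operatorname{osc}f\le2\|f\|_\infty$. It vanishes exactly when $f$ is uniformly continuous, that is, when $f\in A$. Hence adding an element of $A$ to $f$ does not change $\operatorname{osc}f$.

Let
$$\mathcal L=\{h\in\mathcal H(\mathbb D):h'\in H^\infty\}.$$
Functions in $\mathcal L$ are Lipschitz, so $\mathcal L\subset A$. The space $\mathcal L$ contains all polynomials and all dilates $f_r$ of functions $f\in\mathcal H(\mathbb D)$.

**Lemma 1.** *If $u\in H^\infty$, then $(\operatorname{osc}u)^2\le4\operatorname{osc}(u^2)$.*

*Proof.* Fix $\delta>0$, and let $\eta$ be the supremum of $|u(z)^2-u(w)^2|$ over $z,w\in\mathbb D$ with $|z-w|\le\delta$. Take $a,b\in\mathbb D$ with $|a-b|\le\delta$, labelled so that $|u(a)|\ge|u(b)|$. It suffices to show that $|u(a)-u(b)|^2\le4\eta$.

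Put $\varphi(z)=\operatorname{Re}\big(u(z)\overline{u(a)}\big)$, so that
$$|u(a)\pm u(z)|^2=|u(a)|^2+|u(z)|^2\pm2\varphi(z).$$
If $\varphi(b)\ge0$, then
$$|u(a)-u(b)|^2\le|u(a)-u(b)|\,|u(a)+u(b)|\le\eta.$$
If $\varphi(b)<0$, then, since $\varphi(a)\ge0$, there is a point $c$ on the segment $[a,b]$ with $\varphi(c)=0$. Both numbers $|u(a)\pm u(c)|$ are then at least $|u(a)|$, so
$$|u(a)-u(b)|^2\le4|u(a)|^2\le4|u(a)^2-u(c)^2|\le4\eta.\qquad\square$$

**Lemma 2.** *Let $g\in H^\infty$ and $h\in\mathcal L$. Then $T_gh-gh\in A$, and (2) holds.*

*Proof.* Put $u=g-h\in H^\infty$. The derivatives
$$(T_gh-gh)'=-gh',\qquad (u^2-2T_gu)'=-2uh'$$
are bounded, so $T_gh-gh$ and $u^2-2T_gu$ belong to $A$. In particular, $T_gu\in H^\infty$. By Lemma 1,
$$(\operatorname{osc}g)^2=(\operatorname{osc}u)^2\le4\operatorname{osc}(u^2)=8\operatorname{osc}(T_gu)\le16\|T_gu\|_\infty.\qquad\square$$

**Proof of Theorem B.** Since $1\in X$, we have $g=g(0)+T_g1\in H^\infty\subset X$. Let $M$ be the norm closure in $H^\infty$ of the linear subspace $T_g(\mathcal L)$.

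*Step 1: $T_g(X)\subset M$.* In case (b) this is immediate, because $\mathcal L$ contains the polynomials.

In case (a), let $f\in X$ and $r_n\to1^-$. By (P2) and weak compactness, the sequence $T_g(f_{r_n})\in M$ has a weak cluster point in $H^\infty$. Point evaluations are bounded on $H^\infty$, so by (1) this cluster point is $T_gf$. By the Hahn–Banach theorem $M$ is weakly closed. Hence $T_gf\in M$.

*Step 2: $g\in A$ and $M\subset A$.* Since $g\in X$, Step 1 gives $T_gg\in M$. Thus the right side of (2) can be made arbitrarily small by choosing $h\in\mathcal L$. It follows that $\operatorname{osc}g=0$, that is, $g\in A$.

Lemma 2 now gives $T_gh\in gh+A=A$ for every $h\in\mathcal L$. Since $A$ is closed in $H^\infty$, we conclude that $M\subset A$. $\square$

**Proof of Theorem A(ii).** Every bounded operator on a reflexive space is weakly compact. So if $T_g:X\to H^\infty$ is bounded, Theorem B(a) gives $T_g(X)\subset A$. As $A$ carries the norm of $H^\infty$, the operator $T_g:X\to A$ is bounded. The converse is trivial. $\square$

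## 3. Proof of Theorem A(i)

Here $\|G_{g,z}\|_Y$ means the norm of the unique $y\in Y$ that induces the same functional on $X$ as $G_{g,z}$. It is $\infty$ if there is no such $y$.

If $X$ contains the polynomials, testing on monomials forces $y=G_{g,z}$, so this is the literal meaning of the notation. For other spaces the identification is needed for the statement to hold. For example, take $X=Y=zH^2$, $\beta_n=1$ and $g(z)=z$. Then $T_g:X\to H^\infty$ is bounded, but $G_{g,z}(0)=\bar z$.

The series for $K_\zeta(w)$ converges uniformly for $|\zeta|\le|z|$ and $|w|\le1$. Termwise integration gives
$$\beta_n\overline{\widehat{G_{g,z}}(n)}=\int_0^z\zeta^ng'(\zeta)\,d\zeta.$$
By (1), for every $f\in\mathcal H(\mathbb D)$,
$$\langle f,G_{g,z}\rangle=\lim_{r\to1^-}T_g(f_r)(z)=T_gf(z)=\langle T_gf,K_z\rangle.$$
This is the identity $G_{g,z}=T_g^*K_z$. Interchanging two suprema, we obtain, with values in $[0,\infty]$,
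$$\sup_{\|f\|_X\le1}\|T_gf\|_\infty=\sup_{z\in\mathbb D}\ \sup_{\|f\|_X\le1}|\langle f,G_{g,z}\rangle|\asymp\sup_{z\in\mathbb D}\|G_{g,z}\|_Y.$$
This completes the proof of Theorem A. $\square$

## 4. Two complements

### 4.1. The converse, and separable spaces

Bourgain's work is used again in [CPPR, Corollaries 1.5 and 3.8(i)], through the fact that every bounded operator from $H^\infty$ into a separable space is weakly compact. For $T_g$ this can also be avoided. The Baire category and outer function argument below is modelled on Havin's proof of Mooney's theorem; see [G, Chapter V].

**Theorem C.** *If $T_g:H^\infty\to H^\infty$ is bounded, the following are equivalent:*

*(a) $T_g:H^\infty\to H^\infty$ is weakly compact;*

*(b) $T_g$ maps $A$ into $A$ and is weakly compact there;*

*(c) $T_g(H^\infty)\subset A$;*

*(d) $T_g(H^\infty)$ is separable.*

*Consequently, if $X\supset H^\infty$ is a separable normed space of analytic functions and $T_g:X\to H^\infty$ is bounded, then $g\in A$.*

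*Proof.* Theorem B gives (a)⇒(b). If (b) holds and $f\in H^\infty$, then $T_g(f_r)$ has a weak cluster point in $A$ as $r\to1^-$. By (1) it is $T_gf$, which gives (c). The implication (c)⇒(d) is clear.

Assume (d). Let $B$ be the closed unit ball of $H^\infty$, equipped with the metric of $H^2$. It is a closed, bounded, convex subset of $H^2$, hence complete and weakly compact in $H^2$. We first show that $T_g:B\to H^\infty$ is continuous.

Given $\varepsilon>0$, cover $T_g(B)$ by countably many closed balls of radius $\varepsilon$. Their preimages in $B$ are closed, because $f\mapsto T_gf(z)$ is continuous on $H^2$ for each $z\in\mathbb D$. By Baire's theorem, some $b\in B$ has a neighbourhood $U$ in $B$ with $\operatorname{diam}T_g(U)\le2\varepsilon$.

Let $f_n\to f$ in $B$, and put $v_n=(f_n-f)/4$. Then $\|v_n\|_\infty\le\frac12$ and $\|v_n\|_2\to0$. Let $F_n$ be the outer function with boundary modulus $1-|v_n|$ and $F_n(0)>0$. Then
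$$F_n(0)=\exp\int_0^{2\pi}\log(1-|v_n|)\,\frac{d\theta}{2\pi}\ge e^{-2\|v_n\|_2},$$
so $\|1-F_n\|_2^2\le2-2F_n(0)\to0$.

The functions $bF_n$ and $bF_n+v_n$ therefore lie in $B$ and tend to $b$. For large $n$ both lie in $U$, and so $\|T_gv_n\|_\infty\le2\varepsilon$. Since $\varepsilon$ was arbitrary, continuity follows.

For $\Lambda\in(H^\infty)^*$ and $t\in\mathbb R$, the set $\{f\in B:\operatorname{Re}\Lambda(T_gf)\le t\}$ is thus closed and convex, hence weakly closed in $H^2$. Applying this to $\pm\Lambda$ and $\pm i\Lambda$ shows that $T_g|_B$ is continuous from the weak topology of $H^2$ to the weak topology of $H^\infty$. So $T_g(B)$ is weakly compact, which is (a).

For the last assertion, $T_g$ maps $H^\infty$ into the separable subspace $T_g(X)$ of $H^\infty$. It does so boundedly by the closed graph theorem. Hence (c) holds, and $g=g(0)+T_g1\in A$. $\square$

### 4.2. Weighted Bergman spaces

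Let $\omega$ be a radial weight and $\hat\omega(r)=\int_r^1\omega(s)\,ds$. The Bergman space $A^p_\omega$ has norm given by $\|f\|^p=\int_{\mathbb D}|f|^p\omega\,dA$, where $dA$ is normalized area measure.

Regular weights satisfy the doubling condition below and $\hat\omega(r)\asymp(1-r)\omega(r)$. For them the next statement is [CPPR, Theorem 1.3], which is proved there by block decompositions and reproducing kernel estimates. See [PRW] for related results on Dirichlet spaces.

**Theorem D.** *Let $1<p<\infty$, and suppose that $0<\hat\omega(r)\le D\,\hat\omega(\frac{1+r}2)$ for $0\le r<1$. Every bounded $T_g:A^p_\omega\to H^\infty$ maps into $A$. Such an operator with nonconstant $g$ exists if and only if*
$$I=\int_0^1\hat\omega(t)^{-1/(p-1)}\,dt<\infty.$$

*Proof.* Polynomials are dense in $A^p_\omega$, since $f_r\to f$ in norm. Theorem B(b) gives the first assertion.

Suppose $I<\infty$. The Fejér–Riesz inequality [Du, Theorem 3.13] gives
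$$\int_0^s|f(t\xi)|^p\,dt\le\frac s2\int_0^{2\pi}|f(se^{i\theta})|^p\,d\theta\qquad(|\xi|=1,\ 0<s<1).$$
Integrating against $\omega(s)\,ds$ yields $\int_0^1|f(t\xi)|^p\hat\omega(t)\,dt\le\frac\pi2\|f\|^p$. By Hölder's inequality, $T_g$ is bounded for $g(z)=z$.

Conversely, let $T_g$ be bounded, with $\hat g(N)\ne0$ for some $N\ge1$. For $f\in A$, evaluate $T_g\big(f(e^{-i\theta}\cdot)\big)$ at $re^{i\theta}$. By rotation invariance of the norm,
$$\Big|\int_0^rf(t)g'(te^{i\theta})e^{i\theta}\,dt\Big|\le\|T_g\|\,\|f\|.$$
Taking the $N$th Fourier coefficient of the integral in $\theta$ and letting $r\to1^-$, we get
$$\Big|\int_0^1f(t)t^{N-1}\,dt\Big|\lesssim\|f\|.\tag{3}$$

Put $\delta_j=2^{-j}$ and $w_j=\hat\omega(1-\delta_j)$, so that $w_j\le Dw_{j+1}$. Choose an integer $m\ge1$ with $2^m\ge4D$, and define
$$k_j(z)=\frac{\delta_j^m(1-z)}{(\delta_j+1-z)^{m+1}}\qquad(j\ge1).$$
Since $\operatorname{Re}(1-z)>0$, we have $|k_j(z)|\le\min(x,x^{-m})$, where $x=|1-z|/\delta_j$. In particular, $\sum_j|k_j|\le4$.

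Let $E_0=\mathbb D$, and let $E_i=\{z\in\mathbb D:|1-z|<\delta_i\}$ for $i\ge1$. Then $\int_{E_i}\omega\,dA\le2\delta_iw_i$. Splitting $\mathbb D$ into $E_j$ and the sets $E_i\setminus E_{i+1}$ with $i<j$ gives
$$\int_{\mathbb D}|k_j|\,\omega\,dA\lesssim\sum_{i=0}^j2^{-m(j-i)}\delta_iw_i\le\delta_jw_j\sum_{i=0}^j\Big(\frac{2D}{2^m}\Big)^{j-i}\le2\delta_jw_j.$$
Also $k_j\ge0$ on $[0,1]$, and $k_j(t)\ge2^{-m-2}$ when $\delta_j/2\le1-t\le\delta_j$. Hence $\int_0^1k_j(t)t^{N-1}\,dt\gtrsim\delta_j$.

Now set
$$a_j=w_j^{-1/(p-1)},\qquad f=\sum_{j=1}^Ja_jk_j,\qquad S_J=\sum_{j=1}^J\delta_ja_j.$$
Hölder's inequality gives $|f|^p\le4^{p-1}\sum_{j\le J}a_j^p|k_j|$. Since $a_j^pw_j=a_j$, it follows that $\|f\|^p\lesssim S_J$. Thus (3) gives $S_J\lesssim S_J^{1/p}$ uniformly in $J$, so the sums $S_J$ are bounded.

Finally, $\hat\omega\ge w_j$ on $[1-\delta_{j-1},1-\delta_j]$, an interval of length $\delta_j$. Hence $I\le\sup_JS_J<\infty$. $\square$
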